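\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lma}{Lemma}[section]
\newtheorem{prop}{Proposition}[section]
\theoremstyle{remark}
\newtheorem{rem}{Remark}[section]
\numberwithin{equation}{section}
\def\cS{\mathcal S}\def\cE{\mathcal E}\def\cI{\mathcal I}
\def\fh{\mathfrak h}\def\e{\varepsilon}\def\p{\partial}
\def\R{\mathbb R}\def\ol{\overline}\def\wt{\widetilde}
\def\Ric{\operatorname{Ric}}\def\spt{\operatorname{spt}}
\def\dist{\operatorname{dist}}

\begin{document}
\title{Singular metrics and the Yamabe invariant in higher dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study uniformly Euclidean metrics that are singular along a submanifold $N$ of codimension at least three. On a complex surface of general type, such a metric with unit volume and scalar curvature at least the Yamabe invariant is Einstein. In dimension $n\ge5$ we treat spin and totally non-spin manifolds with arbitrary fundamental group. There we assume that loops in $N$ are contractible in the manifold, and that $\dim N\le n/2-1$ if $n\ge8$; isolated singularities always qualify. We show that singular metrics cannot change the sign of a negative Yamabe invariant, and can change its size by at most the factor $2^{2/n}$. We also show that the Ricci flatness predicted by Schoen holds unless the manifold is spin with nonzero $\alpha$-invariant.
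\end{abstract}
\maketitle

\section{Introduction}\label{s-intro}

Throughout, $M^n$ is a closed connected oriented manifold with $n\ge3$. Its {\it Yamabe invariant} is
$$
\sigma(M)=\sup_{\mathcal C}\,\inf_{g\in\mathcal C}\ V_g(M)^{\frac2n-1}\int_M\cS_g\,dV_g ,
$$
where $\cS_g$ is the scalar curvature and $\mathcal C$ runs over the smooth conformal classes. Write $f_-=\max\{-f,0\}$ and put
$$
\cE(g)=\int_M(\cS_g)_-^{n/2}\,dV_g,\qquad \cI(M)=\inf_{g\text{ smooth}}\cE(g).
$$
Then $\cI(M)=\sigma(M)_-^{n/2}$; see \cite{LeBrun1999} or \cite[Lemma 3.2]{CLT}.

Fix a smooth metric $\fh$. We write $g\in L^\infty(M)$ if $\Lambda^{-1}\fh\le g\le\Lambda\fh$ for some $\Lambda$. Suppose that $g\in C^\infty(M\setminus N)\cap L^\infty(M)$, where $N$ is a closed submanifold of codimension at least three. We are concerned with two statements which are classical for smooth metrics.

{\it
\begin{enumerate}
\item[(i)] If $\sigma(M)\le0$ and $\cS_g\ge0$, then $g$ is Ricci flat on $M\setminus N$.
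\item[(ii)] If $\sigma(M)<0$, $V_g(M)=1$ and $\cS_g\ge\sigma(M)$, then $g$ is Einstein on $M\setminus N$.
\end{enumerate}}

Statement (i) was conjectured by Schoen, together with smooth extension across $N$, which we do not discuss. Li and Mantoulidis \cite{LM} proved it for $n=3$. In higher dimensions it is known for tori and enlargeable manifolds, by work of Kazaras \cite{Kazaras}, Dai, Wang, Wang and Wei \cite{DWWW}, Wang, Wang and Xie \cite{WWX}, and Bi and Zhu \cite{BZ2}. It is false in general: Cecchini, Frenck and Zeidler \cite{CFZ} found counterexamples on simply connected spin manifolds, some with a single singular point.

Statement (ii) is known when $g$ is more regular across $N$; see Shi and Tam \cite{ShiTam} and Lee and Tam \cite{LeeTam}. For $L^\infty$ metrics it was studied by Cheng, Lee and Tam \cite{CLT}. They proved it for $n=3$ under the assumption $\sigma(M\#M)=2^{2/3}\sigma(M)$, and they proved the analogue for cone singularities of codimension two in all dimensions. We know of no earlier result on (ii) for general $L^\infty$ metrics with $n\ge4$.

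In this paper $N$ is a finite disjoint union of closed connected submanifolds $N_i$, possibly of different dimensions, such that
\begin{equation}\label{e-dim}
\dim N\le n-3\quad\text{if }n\le7,\qquad \dim N\le\tfrac n2-1\quad\text{if }n\ge8 .
\end{equation}
A {\it singular metric} is a metric $g\in C^\infty(M\setminus N)\cap L^\infty(M)$ whose scalar curvature is bounded below on $M\setminus N$. We call $N$ {\it inessential} if every map $\pi_1(N_i)\to\pi_1(M)$ is trivial. A finite set satisfies \eqref{e-dim} and is inessential in every dimension. A manifold is {\it totally non-spin} if its universal cover is not spin, and $\ol M$ is $M$ with the opposite orientation.

\begin{thm}\label{t-high}
Let $n\ge5$, let $M$ be spin or totally non-spin, and let $N$ be inessential. Then every singular metric $g$ satisfies
\begin{equation}\label{e-main}
\cI(M)\le\cI(M\#\ol M)\le2\,\cE(g).
\end{equation}
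If $\sigma(M)<0$ and $V_g(M)=1$, the following hold.
\begin{enumerate}
\item[(a)] $\inf\cS_g\le2^{-2/n}\sigma(M)$. In particular, $\cS_g$ is negative somewhere.
\item[(b)] If $\sigma(M\#\ol M)=2^{2/n}\sigma(M)$ and $\cS_g\ge\sigma(M)$, then $g$ is Einstein on $M\setminus N$.
\end{enumerate}
\end{thm}

Nothing is assumed about $\pi_1(M)$, nor about the reason why $\sigma(M)$ is negative. The same proof shows where Schoen's conjecture can fail. Recall that a spin manifold has an index invariant $\alpha(M)\in KO_n$.

\begin{thm}\label{t-Schoen}
Let $n\ge5$ and let $N$ be inessential. Suppose that $M$ is totally non-spin, or that $M$ has a spin structure with $\alpha(M)=0$. Then statement {\rm(i)} holds. In particular, it holds for all spin manifolds with $n\equiv3,5,6,7\pmod 8$.
\end{thm}

By \cite{CFZ}, the condition on $\alpha(M)$ cannot be dropped. In low dimensions we obtain the sharp inequality, with no condition on $N$ beyond codimension at least three.

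\begin{thm}\label{t-low}
Suppose that $n=3$, or that $M^4$ is a compact complex surface of general type. Then $\cE(g)\ge\cI(M)$ for every singular metric $g$, and statement {\rm(ii)} holds.
\end{thm}

For $n=3$ this comes from Perelman's work, which also implies the assumption on $M\#M$ made in \cite{CLT}. The new case is $n=4$, where $N$ consists of arbitrary points and circles.

Gromov's inequality $\cI(Y)\ge b_n\|Y\|$, for closed oriented $n$-manifolds $Y$ with simplicial volume $\|Y\|$, was recently proved with some $b_n>0$ in \cite{OpenAI}. It extends to singular metrics with the same constant.

\begin{prop}\label{p-simplicial}
Let $b_n$ be a constant for which Gromov's inequality holds. If every $\pi_1(N_i)$ has amenable image in $\pi_1(M)$, then $\cE(g)\ge b_n\|M\|$ for every singular metric $g$.
\end{prop}

We fall short of the full statement (ii) for $n\ge5$. We remove the factor $2$ in \eqref{e-main} only under the assumption in (b), and asymptotically in Remark \ref{r-sum}. The proof also needs $N$ to be inessential, and it needs the second bound in \eqref{e-dim} when $n\ge8$.

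There are two main steps. We first cut out $N$ along a smooth hypersurface which becomes mean convex after an almost superharmonic conformal change. No curvature assumption enters here. We then double along this hypersurface and map the mirror half of the double to a point in $B\pi_1(M)$. The mirror half then serves as a cap, and its topology can be removed by surgery. So we never need to fill in the hypersurface, which is the step that confines the methods of \cite{LM,Kazaras} to low dimensions.

Several ingredients are borrowed. The conformal blow-up is from \cite{LM}, and the use of a double is from \cite{CLT}. Combining a singular weight with Gromov's $\mu$-bubbles follows ideas in \cite{BW,BZ2,KWW}. Cutting along a minimal hypersurface and then applying bordism was used by Frenck \cite{Frenck} for the doubling conjecture.

The excision theorem is proved in \S\ref{s-variational}. Theorems \ref{t-high} and \ref{t-Schoen} are proved in \S\ref{s-high}, and Proposition \ref{p-simplicial} and Theorem \ref{t-low} in \S\ref{s-low}. The appendix contains the estimate for the Green's function that we use.

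\section{A variational problem}\label{s-variational}

Put $a=\frac{4(n-1)}{n-2}$. Mean curvature is taken with respect to the outward normal $\nu$, so that Euclidean balls have $H>0$. For $\wt g=u^{4/(n-2)}g$ we have
$$
\cS_{\wt g}=u^{-\frac{n+2}{n-2}}(-a\Delta u+\cS_gu),\qquad
H_{\wt g}=u^{-\frac n{n-2}}\big(\tfrac a2\p_\nu u+H_gu\big).
$$

\begin{thm}\label{t-excision}
Let $g\in C^\infty(M\setminus N)\cap L^\infty(M)$, with $N$ as in \eqref{e-dim}. Let $U$ be a tubular neighbourhood of $N$ and let $\eta>0$. There are a smooth compact domain $\Omega\subset M\setminus N$, whose interior contains $M\setminus U$, and a smooth function $u>0$ on $\Omega$, such that
$$
-a\Delta_gu+\eta u\ge0\ \text{ in }\Omega,\qquad H_{\wt g}\ge0\ \text{ on }\p\Omega ,
$$
where $\wt g=u^{4/(n-2)}g$. If $n\le7$ and $\dim N\le\frac n2-1$, then $\p\Omega$ can be chosen to be a stable minimal hypersurface for $\wt g$.
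\end{thm}

The inequality for $u$ gives
\begin{equation}\label{e-cost}
\cS_{\wt g}\ge u^{-\frac4{n-2}}(\cS_g-\eta),\qquad
\int_\Omega(\cS_{\wt g})_-^{n/2}dV_{\wt g}\le\int_M(\cS_g-\eta)_-^{n/2}dV_g .
\end{equation}
For a singular metric, the last integral tends to $\cE(g)$ as $\eta\to0$.

We fix some notation. Balls $B_t(x)$, the volume $|E|$, the perimeter $P(E)$ and the distance $d=\dist(\cdot,N)$ refer to $\fh$. Gradients, Laplacians and integrals refer to $g$. Let $N_r=\{d<r\}$, and fix a small $r_0$ with $N_{2r_0}\subset U$ and $|N_{r_0}|\le|M|/2$. We use the isoperimetric inequality
\begin{equation}\label{e-iso}
|E|^{\frac{n-1}n}\le C\,P(E)\qquad\text{for }|E|\le|M|/2 ,
\end{equation}
and the standard theory of sets of finite perimeter \cite{Maggi}. Let $\spt E$ be the set of $x$ with $|E\cap B_t(x)|>0$ for all $t>0$.

Put $\kappa=\eta/a$, and let $k_i\ge3$ be the codimension of $N_i$. By Lemma \ref{l-Green} there are smooth functions $G_i$ on $M\setminus N$ with
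\begin{equation}\label{e-G}
\Delta G_i=\kappa G_i,\qquad G_i\asymp\dist(\cdot,N_i)^{2-k_i}.
\end{equation}

\begin{lma}\label{l-density}
For every $K$ there is $c>0$ with the following property. Let $x\in\spt E$, $s\le r_0$ and $m(t)=|E\cap B_t(x)|$. If $P(E;B_t(x))\le K(m'(t)+m(t))$ for almost every $t<s$, then $m(s)\ge cs^n$.
\end{lma}

\begin{proof}
By \eqref{e-iso}, $m^{(n-1)/n}\le C(m'+m)$ for small $t$. For $t$ below a bound depending on $K$, the term $Cm$ is absorbed on the left. Then $(m^{1/n})'\ge c$, and we integrate.
\end{proof}

\subsection{The case $n\le7$}

Let $w=\sum_iG_i^{1/(k_i-2)}$. The exponents are at most one, so
$$
\Delta w\le\kappa w,\qquad w\asymp d^{-1}.
$$
Let $0\le\chi\le1$ be smooth, supported in $N_{r_0}$, and equal to $1$ on $N_{r_0/2}$. For $0<\lambda\le1$ put
$$
q=\frac1{n-1},\qquad h=\lambda\chi w^{1+q}.
$$
Since $wh\le C\lambda d^{-2-q}$ and $k_i\ge3$, we have $\int wh\le C\lambda$. Consider
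$$
F(V)=\int_{\p^*V}w-\int_Vwh,\qquad V\subset N_{r_0}.
$$
The weight is continuous off $N$ and bounded below, and $N$ has zero $(n-1)$-dimensional measure. So the direct method gives a minimizer $V$.

\begin{lma}\label{l-trap}
If $\lambda$ is small, then $\spt V\subset N_{r_0/2}$, and $V$ contains $N_\rho$ up to a null set for some $\rho>0$.
\end{lma}

\begin{proof}
From $F(V)\le F(\emptyset)=0$ we get $P(V)\le C\lambda$. Hence $|V|\to0$ as $\lambda\to0$. Suppose that $x\in\spt V$ and $d(x)\ge r_0/2$. On $B_{r_0/4}(x)$ the functions $w$ and $h$ are bounded independently of $\lambda$. We compare $V$ with $V\setminus B_t(x)$ and apply Lemma \ref{l-density}. This gives $|V|\ge c$, which is false for small $\lambda$.

Now let $x\in\spt(M\setminus V)$ with $0<r=d(x)<r_0/4$, and put $m(t)=|B_t(x)\setminus V|$. On $B_{r/2}(x)$ we have $w\asymp r^{-1}$ and $h\asymp\lambda r^{-1-q}$. Comparison with $V\cup B_t(x)$ gives
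$$
P(V;B_t(x))+c\lambda r^{-1-q}m(t)\le Cm'(t)\qquad\text{for almost every }t<r/2 .
$$
Lemma \ref{l-density} gives $m(r/4)\ge cr^n$. Integrating the inequality from $r/4$ to $r/2$, we find
$$
Cr^n\ge m(r/2)\ge c\exp(c\lambda r^{-q})\,r^n .
$$
Thus $r$ is bounded below.
\end{proof}

Let $\Omega=\spt(M\setminus V)$ and $\Sigma=\p\Omega$. By Lemma \ref{l-trap}, $\Sigma$ avoids both $N$ and the constraint. It is smooth because $n\le7$. With $\ell=\log w$, the first variation of $F$ gives
\begin{equation}\label{e-H}
H_g=-h-\p_\nu\ell\quad\text{on }\Sigma .
\end{equation}

\begin{lma}\label{l-form}
If $\lambda$ is small, then for all $\psi\in C^\infty(\Omega)$,
$$
Q(\psi):=\int_\Omega\big(a|\nabla\psi|^2+\eta\psi^2\big)+2\int_\Sigma H_g\psi^2\ge0 .
$$
\end{lma}

\begin{proof}
Put $\xi=\nabla\psi$ and $y=\psi\nabla\ell$. Since $\Delta\ell\le\kappa-|\nabla\ell|^2$, the divergence theorem gives
\begin{equation}\label{e-first}
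-2\int_\Sigma\psi^2\p_\nu\ell\ge\int_\Omega\big(2|y|^2-4\langle\xi,y\rangle-2\kappa\psi^2\big).
\end{equation}
Let $f=h\psi^2/w=\lambda\chi w^q\psi^2$. For $t>0$ the set $E_t=\{x\in\Omega: f(x)>t\}$ lies in $N_{r_0}$. So $F(V)\le F(V\cup E_t)$. For almost every $t$ this says that
$$
\int_{\Sigma\cap E_t}w+\int_{E_t}wh\le\int_{\Omega\cap\{f=t\}}w .
$$
We integrate in $t$ and use the coarea formula to obtain
$$
\int_\Sigma h\psi^2\le\int_\Omega\big(w|\nabla f|-h^2\psi^2\big).
$$
Here $w\nabla f=h\psi(2\xi+qy)+\lambda w^{1+q}\psi^2\nabla\chi$, and $w$ is bounded on the support of $\nabla\chi$. Therefore
\begin{equation}\label{e-second}
\begin{split}
-2\int_\Sigma h\psi^2&\ge\int_\Omega\big(2h^2\psi^2-2h|\psi|\,|2\xi+qy|-C\lambda\psi^2\big)\\
&\ge-\int_\Omega\big(\tfrac12|2\xi+qy|^2+C\lambda\psi^2\big),
\end{split}
\end{equation}
with $C$ independent of $\lambda$. By \eqref{e-H}, \eqref{e-first} and \eqref{e-second},
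$$
Q(\psi)\ge\int_\Omega\Big((a-2)|\xi|^2-(4+2q)\langle\xi,y\rangle+\big(2-\tfrac{q^2}2\big)|y|^2+(\eta-2\kappa-C\lambda)\psi^2\Big).
$$
The quadratic form in $(\xi,y)$ is nonnegative if $2(2+q)\le(a-2)(2-q)$. This is equivalent to $q\le\frac2{n-1}$, which holds. Finally $2\kappa<\eta/2$, so the last term is nonnegative for small $\lambda$.
\end{proof}

On each component of $\Omega$, let $u>0$ be a first eigenfunction of $Q$. Then $-a\Delta u+\eta u=\mu u$ with $\mu\ge0$, and $a\p_\nu u+2H_gu=0$ on $\Sigma$. This proves the first assertion of Theorem \ref{t-excision} for $n\le7$.

\subsection{The case $\dim N\le\frac n2-1$}

Minimizers may be singular when $n\ge8$, so we now choose the conformal factor first. For $0<\e\le1$ let
$$
u=1+\e\sum_iG_i,\qquad W=u^{\frac{2(n-1)}{n-2}} .
$$
Then $-a\Delta u+\eta u\ge0$, and $\int_{\p^*V}W$ is the perimeter of $V$ for $\wt g$. Since $k_i\ge\frac n2+1$, \eqref{e-G} gives
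\begin{equation}\label{e-W}
W\ge c_\e d^{1-n}\ \text{ near }N,\qquad W\ge c_\e d^{2-2n}\ \text{ near an isolated point of }N .
\end{equation}
Also $W\ge1$, and $\sup W\le C\inf W$ on every ball $B_{d(x)/2}(x)$. Fix $\theta\in\{0,1\}$. For small $\rho>0$, let $V$ minimize
$$
F(V)=\int_{\p^*V}W+\theta|V|,\qquad N_\rho\subset V\subset N_{r_0}.
$$
Put $\p V=\spt V\cap\spt(M\setminus V)$.

\begin{lma}\label{l-trap2}
If $\e$ is small, and then $\rho$ is small, we have $\spt V\subset N_{r_0/2}$ and $d\ge2\rho$ on $\p V$.
\end{lma}

\begin{proof}
Given $\tau>0$, choose $r$ small, and then choose $\e$ so small that $W\le2$ on $\p N_r$. The area of $\p N_r$ is $O(r^2)$, so we can arrange that $F(V)\le F(N_r)\le\tau$ for all $\rho<r$. If $\tau$ is small, the first part of the proof of Lemma \ref{l-trap} gives $\spt V\subset N_{r_0/2}$. We now fix $\tau$ and $\e$.

For $x\in\p V$, put $s(x)=d(x)/2$ if $d(x)\ge2\rho$, and $s(x)=4\rho$ otherwise. We claim that $V$ and its complement both have volume at least $c\,s(x)^n$ in $B_{s(x)}(x)$. For the complement, compare with $V\cup B_t(x)$ for $t<d(x)/2$ and use Lemma \ref{l-density}. For $V$, compare with $V\setminus B_t(x)$ if $d(x)\ge2\rho$. If $d(x)<2\rho$, then $B_{s(x)}(x)$ contains a ball of radius $\rho$ centred on $N$, and that ball lies in $V$.

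The relative isoperimetric inequality and \eqref{e-W} now give
\begin{equation}\label{e-lower}
\int_{\p^*V\cap B_{s(x)}(x)}W\ge c_\e ,
\end{equation}
with $c_\e$ independent of $\rho$. Near an isolated point of $N$ the right side improves to $c_\e d(x)^{1-n}$.

Suppose that $x_0\in\p V$ and $d(x_0)<2\rho$, and let $p\in N$ be a nearest point. If $p$ is isolated in $N$, then $\tau\ge c_\e(2\rho)^{1-n}$, which is false for small $\rho$.

Otherwise fix a small $r_1<r_0$, independent of $p$ and $\rho$, with two properties. First, the spheres $\p B_R(p)$ with $R\le r_1$ are connected and meet $N$. Second, $\int_{\p^*E}W>|E|$ for every $E\subset B_{r_1}(p)$ of positive volume. The second property follows from \eqref{e-iso}.

Each sphere $\p B_R(p)$ with $8\rho\le R\le r_1$ meets $\p V$. If not, it is connected and meets $N_\rho$, so it is disjoint from $\spt(M\setminus V)$. Then $E=B_R(p)\setminus V$ is compactly contained in $B_R(p)$. It has positive volume because $x_0\in\spt E$. Hence $F(V\cup E)<F(V)$, a contradiction.

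So we may pick $x_R\in\p V\cap\p B_R(p)$, and then $s(x_R)\le R/2$. For $R=8\cdot4^j\rho$ the balls $B_{s(x_R)}(x_R)$ are disjoint. Summing \eqref{e-lower} over $j$ gives $\tau\ge c_\e\log(r_1/8\rho)$. This too is false for small $\rho$.
\end{proof}

Thus neither constraint is active. If $n\le7$, take $\theta=0$. Then $\p V$ is a smooth stable minimal hypersurface for $\wt g$, and $\Omega=\spt(M\setminus V)$ satisfies the last assertion of Theorem \ref{t-excision}.

For $n\ge8$ take $\theta=1$. We use the following smoothing theorem of Gromov \cite[\S5]{Gromov2014}; see also \cite[\S3]{BZ1}.

\medskip
{\it Let $\Omega_0$ be a relatively compact open subset of a smooth Riemannian manifold. Suppose that it locally minimizes $\operatorname{Area}(\p\Omega_0)-\int_{\Omega_0}\phi$, where $\phi$ is smooth and positive. Then every compact subset of $\Omega_0$ lies in the interior of a smooth compact domain $\Omega\subset\Omega_0$ with strictly mean convex boundary.}
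\medskip

This applies to $\Omega_0=M\setminus\spt V$ in $(M\setminus N,\wt g)$, with $\phi=dV_\fh/dV_{\wt g}$ and the compact set $M\setminus U$. The proof of Theorem \ref{t-excision} is complete. \qed

\section{Singularities in dimension at least five}\label{s-high}

The three lemmas below hold for all $n\ge3$. Let $g$ be a singular metric, and let $\Omega$ and $\wt g$ be given by Theorem \ref{t-excision}. Let $M'$ be the double of $\Omega$. It may be disconnected, and then $\cI(M')$ is the sum over its components.

\begin{lma}\label{l-double}
We have $\cI(M')\le2\int_M(\cS_g-\eta)_-^{n/2}dV_g$. If $\cS_g\ge2\eta$, then $M'$ carries a metric of positive scalar curvature.
\end{lma}

\begin{proof}
Since $H_{\wt g}\ge0$, Miao's smoothing \cite[Proposition 3.1]{Miao} applies to the doubled metric. It gives $C^2$ metrics $g_\delta$ which converge to it uniformly and agree with it outside a collar of width $\delta$. Their scalar curvatures are bounded below independently of $\delta$. So the contribution of the collar to $\cE(g_\delta)$ tends to zero, and the first claim follows from \eqref{e-cost}.

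If $\cS_g\ge2\eta$, then $\cS_{g_\delta}\ge c>0$ outside the collar. Hence $(\cS_{g_\delta}-c)_-\to0$ in $L^{n/2}$. The Sobolev constants are uniform in $\delta$, so the conformal Laplacian of $g_\delta$ is positive for small $\delta$.
\end{proof}

\begin{lma}\label{l-Einstein}
Suppose that $\sigma=\sigma(M)<0$, and that $\cE(g)\ge\cI(M)$ for all singular metrics. Then statement {\rm(ii)} holds.
\end{lma}

\begin{proof}
If $V_g(M)=1$ and $\cS_g\ge\sigma$, then $\cE(g)\le|\sigma|^{n/2}=\cI(M)$. So equality holds, $\cS_g\equiv\sigma$, and $g$ minimizes $\cE$. For any symmetric tensor $k$ with compact support in $M\setminus N$,
$$
0=\frac d{dt}\Big|_{t=0}\cE(g+tk)=\frac n2|\sigma|^{\frac n2-1}\int_M\big\langle\Ric-\tfrac\sigma ng,\,k\big\rangle\,dV_g .\qedhere
$$
\end{proof}

The next lemma is standard; compare \cite[\S2]{WWX}.

\begin{lma}\label{l-positive}
If $\cS_g\ge0$ and $g$ is not Ricci flat on $M\setminus N$, then there is a singular metric with $\inf\cS>0$.
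\end{lma}

\begin{proof}
Suppose that $f\le\cS_g$ is bounded and smooth off $N$, and that the first eigenvalue $\lambda_1$ of $-a\Delta_g+f$ on $W^{1,2}(M)$ is positive. By the De Giorgi--Nash--Moser theory, the first eigenfunction $v$ lies between positive constants. Then $v^{4/(n-2)}g$ has scalar curvature at least $\lambda_1v^{-4/(n-2)}$.

If $\cS_g\not\equiv0$, take $f=\cS_g/(1+\cS_g)$. If $\cS_g\equiv0$, let $g_t=g-t\zeta\Ric$, where $\zeta\ge0$ has compact support in $M\setminus N$ and $\zeta\Ric\not\equiv0$. For $g_t$ and $f=\cS_{g_t}$ we have $\lambda_1(0)=0$ and $\lambda_1'(0)=V_g(M)^{-1}\int\zeta|\Ric|^2>0$. So $g_t$ works for small $t>0$.
\end{proof}

Put $V=\ol{M\setminus\Omega}\subset U$, and consider the subset
\begin{equation}\label{e-Z}
Z=\big(M\times([-2,-1]\cup[1,2])\big)\cup\big(V\times[-1,1]\big)
\end{equation}
of $M\times\R$, with corners rounded. Its boundary consists of $M\times\{2\}$, $M\times\{-2\}$ and $\p(\Omega\times[-1,1])=M'$. So $Z$ is an oriented bordism from $M\sqcup\ol M$ to $M'$. A spin structure on $M$ makes it a spin bordism.

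From now on $n\ge5$ and $M$ is spin or totally non-spin. We write $\Omega_n$ for spin bordism in the first case and for oriented bordism in the second. We use three known results.

\begin{enumerate}
\item[(A)] Let $Y^n$ be closed, connected, and spin or totally non-spin respectively, with its classifying map to $B\pi_1(Y)$. If $[Y]=[Y']$ in $\Omega_n(B\pi_1(Y))$ and $Y'\ne\emptyset$, then $Y$ is obtained from $Y'$ by surgeries of codimension at least three \cite{GL}, \cite[\S4]{RS}.
\item[(B)] Such surgeries do not increase $\cI$ \cite{PY}, and they preserve positive scalar curvature \cite{GL,SY}.
\item[(C)] A closed simply connected manifold $X^n$ has $\cI(X)=0$ \cite{Petean}. It has positive scalar curvature if it is not spin \cite{GL}, or if it is spin with $\alpha(X)=0$ \cite{Stolz}.
\end{enumerate}

\begin{proof}[Proof of Theorem \ref{t-high}]
Let $\pi=\pi_1(M)$. Since $N$ is inessential and $B\pi$ is aspherical, we may take the classifying map $c:M\to B\pi$ to send $U$ to the base point. Map $Z$ to $B\pi\vee B\pi=B(\pi*\pi)$ as follows. On $M\times[1,2]$ use $c$ and the first summand. On $M\times[-2,-1]$ use $c$ and the second summand. Send $V\times[-1,1]$ to the base point. This shows that
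\begin{equation}\label{e-bordism1}
[M']=[M\#\ol M]\quad\text{in }\Omega_n(B(\pi*\pi)).
\end{equation}
The manifold $M\#\ol M$ is spin or totally non-spin along with $M$. So (A) and (B) give $\cI(M\#\ol M)\le\cI(M')$. We apply Lemma \ref{l-double} and let $\eta\to0$. This gives the second inequality in \eqref{e-main}.

By surgery, there is a simply connected $X$ with $[X]=[M]$ in $\Omega_n(\mathrm{pt})$. In the oriented case we take $X$ non-spin, by adding the nontrivial linear $S^{n-2}$-bundle over $S^2$ if necessary. Now collapse the second summand of $B\pi\vee B\pi$ to a point. Then \eqref{e-bordism1} becomes
\begin{equation}\label{e-bordism2}
[M]=[M\#\ol M]+[X]=[M']+[X]\quad\text{in }\Omega_n(B\pi).
\end{equation}
By (A), (B) and (C),
$$
\cI(M)\le\cI(M\#\ol M)+\cI(X)=\cI(M\#\ol M).
$$
This proves \eqref{e-main}.

If $V_g(M)=1$, then $\cE(g)\le(\inf\cS_g)_-^{n/2}$, and (a) follows. The assumption in (b) says that $\cI(M\#\ol M)=2\cI(M)$. Then \eqref{e-main} gives $\cE\ge\cI(M)$ for all singular metrics, and Lemma \ref{l-Einstein} applies.
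\end{proof}

\begin{proof}[Proof of Theorem \ref{t-Schoen}]
Suppose that $\cS_g\ge0$ and $g$ is not Ricci flat. By Lemma \ref{l-positive} we may assume that $\cS_g\ge2\eta$ for some $\eta>0$. Then $M'$ has positive scalar curvature by Lemma \ref{l-double}.

The manifold $X$ in \eqref{e-bordism2} is either non-spin, or spin with $\alpha(X)=\alpha(M)=0$. So it has positive scalar curvature by (C). By \eqref{e-bordism2}, (A) and (B), so does $M$. This contradicts $\sigma(M)\le0$. The last assertion holds because $KO_n=0$ for $n\equiv3,5,6,7\pmod8$.
\end{proof}

\begin{rem}\label{r-sum}
Let $M$ be as in Theorem \ref{t-high}, with $\|M\|>0$. Let $M_j$ be the connected sum of $j$ copies of $M\#\ol M$. By (B), $\cI(M_j)$ is subadditive in $j$, so $\cI(M_j)/j$ converges. The limit is positive by \cite{OpenAI}. Since $M_j\#\ol{M_j}=M_{2j}$, \eqref{e-main} gives $\cE(g)\ge(1-o(1))\,\cI(M_j)$ as $j\to\infty$. This holds uniformly over singular metrics on $M_j$ with inessential singular set.
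\end{rem}

\section{Singularities in dimensions three and four}\label{s-low}

We begin with the simplicial volume estimate, which holds in all dimensions and settles the case $n=3$.

\begin{proof}[Proof of Proposition \ref{p-simplicial}]
The bordism \eqref{e-Z} lies in the space $Y$ obtained by replacing $V$ with $U$ in its definition. Hence $[M']=[M\times\{2\}]-[M\times\{-2\}]$ in $H_n(Y;\R)$.

By van Kampen's theorem, $\pi_1(Y)$ is the fundamental group of a graph of groups. It has two vertex groups equal to $\pi_1(M)$. Its edge groups are the images of the $\pi_1(N_i)$, which are amenable. By \cite[Theorem 1]{BBFIPP}, any bounded cohomology classes of degree $n$ on the vertex groups then extend to a class on $\pi_1(Y)$ whose norm is the maximum of their norms.

Let $\beta\in H^n_b(\pi_1(M);\R)$ have norm at most one, and extend the pair $(\beta,-\beta)$. The extension takes the value $2\langle\beta,[M]\rangle$ on $[M']$. By the duality between bounded cohomology and simplicial volume \cite{Gromov1982}, $\|M'\|\ge2\|M\|$. So Lemma \ref{l-double} gives
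$$
2b_n\|M\|\le\cI(M')\le2\int_M(\cS_g-\eta)_-^{n/2}dV_g ,
$$
and we let $\eta\to0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t-low} for $n=3$]
By Perelman's work, every closed oriented three-manifold satisfies $\cI(Y)=6^{3/2}v_3\|Y\|$, where $v_3$ is the volume of the regular ideal tetrahedron; see \cite[\S93]{KL} and \cite{AIL}. Proposition \ref{p-simplicial} with $b_3=6^{3/2}v_3$ gives $\cE(g)\ge\cI(M)$. Now apply Lemma \ref{l-Einstein}.
\end{proof}

For $n=4$ the bordism argument is not available, and the Seiberg--Witten invariants of $M\#\ol M$ are of no use. We keep $M$ instead and insert a long neck.

\begin{lma}\label{l-near}
For every singular metric $g$ and every $\delta>0$, there is a singular metric $g_1$ with $\cE(g_1)\le\cE(g)+\delta$ and $\cS_{g_1}\ge c>0$ near $N$.
\end{lma}

\begin{proof}
Suppose that $\cS_g\ge-K$, and let $\eta>0$. Let $0\le\chi\le1$ be smooth and equal to $1$ near $N$. If its support has small volume, the Sobolev inequality shows that $-a\Delta+\eta-(K+\eta+1)\chi$ has positive first eigenvalue. Let $v>0$ be the first eigenfunction and put $g_1=v^{4/(n-2)}g$. Then
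$$
\cS_{g_1}\ge v^{-\frac4{n-2}}\big(\cS_g-\eta+(K+\eta+1)\chi\big).
$$
The function $v$ lies between positive constants, and $\cE(g_1)\le\int(\cS_g-\eta)_-^{n/2}dV_g$. It suffices to take $\eta$ small.
\end{proof}

Let $M$ be a surface of general type with minimal model $M_0$. We use two results of LeBrun \cite{LeBrun1996,LeBrun1999}. First, $\cI(M)=32\pi^2c_1^2(M_0)>0$. Second, for every smooth metric on $M$ there is a spin$^c$ structure with $(c_1^+)^2\ge c_1^2(M_0)$ for which the Seiberg--Witten equations have a solution $(A,\Phi)$. In his normalization, $|F_A^+|^2=|\Phi|^4/8$ and
\begin{equation}\label{e-SW}
-2\Delta|\Phi|^2+4|\nabla_A\Phi|^2+\cS|\Phi|^2+|\Phi|^4=0 .
\end{equation}

\begin{proof}[Proof of Theorem \ref{t-low} for $n=4$]
Fix $\delta>0$ and let $g_1$ be as in Lemma \ref{l-near}. Choose $U$ so that $\cS_{g_1}\ge c$ on $U\setminus N$. Since $\dim N\le1=\frac n2-1$, the last part of Theorem \ref{t-excision} applies to $g_1$, with a small $\eta<c$. We obtain $(\Omega,\wt g)$ with
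$$
\int_\Omega(\cS_{\wt g})_-^2\,dV_{\wt g}\le\cE(g)+2\delta .
$$
Its boundary $\Sigma$ is a stable minimal hypersurface along which $\cS_{\wt g}>0$. Put $V=\ol{M\setminus\Omega}\subset U$.

{\it Step 1: the neck.} Let $g_\Sigma$ be the induced metric and $\mathrm{II}$ the second fundamental form of $\Sigma$. By stability, there is $\varphi>0$ on $\Sigma$ with $\Delta_\Sigma\varphi+(|\mathrm{II}|^2+\Ric(\nu,\nu))\varphi\le0$. By the Gauss equation, the metric $g_\Sigma+\varphi^2dt^2$ on $\Sigma\times\R$ has scalar curvature
$$
\cS_{g_\Sigma}-2\varphi^{-1}\Delta_\Sigma\varphi\ge\cS_{\wt g}+|\mathrm{II}|^2>0 .
$$
Its slices $\Sigma_t$ are totally geodesic. For $L\ge2$ write
$$
M\cong\Omega\cup(\Sigma\times[0,3L])\cup V .
$$
We use $\wt g$ on $\Omega$ and $g_\Sigma+\varphi^2dt^2$ on the neck. On $V$ we use any fixed metric which continues the neck smoothly. Both mean curvatures vanish along $\Sigma_0$, so we can smooth there by \cite{Miao}, independently of $L$ and without changing the metric where $t\ge1$. We obtain smooth metrics $g_L$ on $M$ with
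\begin{equation}\label{e-gL}
\int_{M\setminus V}(\cS_{g_L})_-^2\le\cE(g)+3\delta,\qquad \cE(g_L)\le C .
\end{equation}
Below, $C$ is independent of $L$ and all norms refer to $g_L$.

Let $(A,\Phi)$ be LeBrun's solution for $g_L$. Let $\omega$ be the self-dual harmonic form with $\|\omega\|_2=1$ whose class is a positive multiple of $c_1^+$. Since $\frac i{2\pi}F_A$ represents $c_1$,
\begin{equation}\label{e-pair}
\cI(M)^{1/2}\le\sqrt8\cdot2\pi\sqrt{(c_1^+)^2}=\sqrt8\int_MiF_A\wedge\omega\le\int_M|\Phi|^2|\omega| .
\end{equation}

{\it Step 2: the form $\omega$ is small beyond the neck.} Choose $t\in[1,L]$ with $\int_{\Sigma_t}|\omega|^2\le C/L$. Put $V_t=(\Sigma\times[t,3L])\cup V$. Since $\dim N\le1$, we have $H^2(U;\R)=0$. The inclusion $V_t\to M$ is homotopic to a map into $U$, so $\omega=d\beta$ on $V_t$. By self-duality,
$$
\int_{V_t}|\omega|^2=\int_{V_t}\omega\wedge\omega=\pm\int_{\Sigma_t}\beta\wedge d\beta .
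$$
The last integral does not change when a closed form on $\Sigma_t$ is added to $\beta$. So we may use the coexact primitive of $\omega|_{\Sigma_t}$. Its $L^2$ norm is at most $C\|\omega\|_{L^2(\Sigma_t)}$, because $\Sigma_t$ is isometric to the fixed manifold $(\Sigma,g_\Sigma)$. Hence $\int_{V_t}|\omega|^2\le C/L$.

Integrating \eqref{e-SW} over $M$ gives $\int|\Phi|^4\le\cE(g_L)\le C$. Therefore
\begin{equation}\label{e-inside}
\int_{V_t}|\Phi|^2|\omega|\le CL^{-1/2}.
\end{equation}

{\it Step 3: the remaining part.} Let $0\le\zeta\le1$ be equal to $1$ on $\Omega\cup(\Sigma\times[0,L])$ and vanish beyond $\Sigma_{2L}$, with $|\nabla\zeta|\le C/L$. Multiply \eqref{e-SW} by $\zeta^4$ and integrate by parts. The cross term is absorbed by $4\zeta^4|\nabla_A\Phi|^2$, and we find
$$
\int\zeta^4|\Phi|^4\le\int\big(\zeta^2\cS_-+16|\nabla\zeta|^2\big)\zeta^2|\Phi|^2 .
$$
Since $\int|\nabla\zeta|^4\le CL^{-3}$, the Cauchy--Schwarz inequality and \eqref{e-gL} give
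$$
\int_{M\setminus V_t}|\Phi|^2|\omega|\le\big\|\zeta^2|\Phi|^2\big\|_2\le(\cE(g)+3\delta)^{1/2}+CL^{-3/2}.
$$
We add \eqref{e-inside} and substitute into \eqref{e-pair}. Letting $L\to\infty$ and then $\delta\to0$ gives $\cI(M)\le\cE(g)$. Statement (ii) follows from Lemma \ref{l-Einstein}.
\end{proof}

\appendix
\section{Estimates for the Green's function}

\begin{lma}\label{l-Green}
Let $g\in C^\infty(M\setminus N)\cap L^\infty(M)$ and $\kappa>0$. For every component $N_i$ of codimension $k_i\ge3$, there is a smooth function $G_i$ on $M\setminus N$ satisfying \eqref{e-G}.
\end{lma}

\begin{proof}
The operator $\Delta_g$ is uniformly elliptic, in divergence form, with bounded measurable coefficients. Its heat kernel $p_t(x,y)$ therefore has two-sided Gaussian bounds for $t\le1$, and lies between positive constants for $t\ge1$; see \cite{SC}. So the Green's function of $-\Delta_g+\kappa$ satisfies
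$$
\Gamma(x,y)=\int_0^\infty e^{-\kappa t}p_t(x,y)\,dt\asymp\dist(x,y)^{2-n}.
$$
Put $G_i(x)=\int_{N_i}\Gamma(x,y)\,dy$, where $dy$ is the measure on $N_i$ induced by $\fh$. This is a weak solution of $\Delta G_i=\kappa G_i$ off $N_i$, so it is smooth wherever $g$ is smooth. Let $r=\dist(x,N_i)$. If $N_i$ is a point, the estimate is the one for $\Gamma$. Otherwise
$$
G_i(x)\asymp\int_0^1(r+s)^{2-n}s^{n-k_i-1}\,ds\asymp r^{2-k_i},
$$
because $k_i>2$.
\end{proof}

\end{document}
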